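\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}

\title[Resurgent quantisation with infinitely many singularities]{Resurgent Deformation Quantisation with Infinitely Many Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

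\begin{document}

\begin{abstract}
We extend the algebro-resurgent Heisenberg algebra to germs that are singular along countably many algebraic hypersurfaces and whose monodromy satisfies a chain condition. The result fails without the chain condition. It also fails for transcendental hypersurfaces: a star product of three meromorphic functions can have a natural boundary in the Borel plane.
\end{abstract}

\maketitle

\section*{Introduction}

In $1899$, {\sc Hadamard} and {\sc Hurwitz} described the singularities of the multiplicative and additive convolutions of two power series~\cite{Hadamard,Hurwitz}. A global form of the second result underlies {\sc \'Ecalle}'s theory of resurgence: the endlessly continuable germs in one variable form a convolution algebra $\cR$~\cite{Ecalle,CNP,DO,KamS}. A typical element of $\cR$ has infinitely many singular points.

{\sc Garay}, {\sc de Goursac} and {\sc van Straten} brought these ideas to deformation quantisation~\cite{GGS}. Their main theorem says that the Borel transformed star product $*$ preserves the \emph{algebro-resurgent} germs, whose singular set lies in an algebraic hypersurface. {\sc Li}, {\sc Sauzin} and {\sc Sun} corrected the integral formula on which the argument rested, gave a complete proof and extended the theorem to the Moyal product~\cite{LSS}. To our knowledge this is the most general result so far. It allows only finitely many singular points in a generic Borel plane, and it excludes the gamma function, the tangent and the elliptic functions. Infinite singular sets have been treated for convolution and Hadamard products in one variable~\cite{Sauzin,KamS,LSSH}.

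The authors of~\cite{GGS} mention weaker requirements that one could place on a germ: that its singular set be a countable union of algebraic or of analytic hypersurfaces, or merely that the germ have the Iversen property. They also suggest looking for a quantum analogue of $\cR$. The present paper takes up these questions.

We consider germs whose singular set lies in a countable union of algebraic hypersurfaces, possibly dense, and whose monodromy satisfies a chain condition. We call them \emph{well-branched} and prove that they form an algebra, with an explicit bound for the singular set of a product (Theorem~\ref{T::main}). The chain condition holds whenever only finitely many of the hypersurfaces carry branching, and also for functions such as $\log\Gamma$. The theorem of~\cite{GGS,LSS} is the case of a single hypersurface. The algebra can be enlarged further so as to contain all of $\cR$ (Theorem~\ref{T::R}).

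One would like to have the same theorem with no condition on the monodromy, and for analytic hypersurfaces. Both extensions are false, already for one degree of freedom. A two-valued function, branched along a locally finite union of algebraic surfaces, can produce a real hypersurface of singular points (Theorem~\ref{T::sqrt}). A product of three meromorphic functions can fail to have the Iversen property (Theorem~\ref{T::boundary}). So none of the three weaker requirements defines an algebra.

\section{The Heisenberg algebra and its {\sc Borel} dual}

We use the notation of~\cite{GGS}. For $q=(q_1,\dots,q_n)$ and $p=(p_1,\dots,p_n)$, the normal product on $\C[[t,q,p]]$ is
\[ f\star g=\sum_{k\in\mathbb{Z}_{\ge0}^n}\frac{t^{|k|}}{k!}\,\partial_p^kf\;\partial_q^kg .\]
The Borel transform $\beta$ replaces $t^m$ by $\xi^m/m!$, and $f*g:=\beta(\beta^{-1}f\star\beta^{-1}g)$. The convergent series form an algebra $\cQ^B=\C\{\xi,q,p\}$ for this product, as will be visible from Proposition~\ref{P::formula}.

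\subsection*{Two rational operators.}
All our counterexamples have $n=1$. They remain counterexamples for larger $n$, as functions independent of the other variables. We put
\[ a:=\frac{\xi}{1-p},\qquad b:=\frac{\xi}{1-q}\]
and use on $\C^3$ the global coordinates
\[ v:=(1-q)(1-p)-\xi,\qquad Q:=1-q,\qquad P:=1-p, \]
in which the origin is the point $(1,1,1)$.

\begin{proposition}\label{P::ab}
For $f=F(v,Q,P)\in\cQ^B$ we have
\[ f*b=\int_{v/Q}^{P}F(v,Q,Y)\,dY,\qquad a*f=\int_{v/P}^{Q}F(v,X,P)\,dX .\]
\end{proposition}
\begin{proof}
For $f=\frac{\xi^m}{m!}\phi(q,p)$, the definition and Taylor's formula give
\[ f*b=\sum_{k\ge0}\frac{\xi^{m+k+1}}{(m+k+1)!}\frac{\partial_p^k\phi}{Q^{k+1}}=\int_0^{\xi/Q}f(\xi-Qy,q,p+y)\,dy .\]
Summing over $m$, we see that the last integral equals $f*b$ for every $f$. The coordinate $v$ is constant on the path of integration, and the substitution $Y=P-y$ gives the first formula. The second is symmetric.
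\end{proof}

\subsection*{Singularities can accumulate.}
A germ $\phi\in\C\{\xi\}$ belongs to $\cR$ if for every integer $L>0$ there is a finite set $\Omega_L\subset\C$ such that $\phi$ continues along each path of length at most $L$ which starts at $0$ and then avoids $\Omega_L$. This finiteness does not survive the $*$-product.

\begin{proposition}\label{P::accumulate}
For the meromorphic function $f=1/((vP-2)\cos P)$, the germ $(f*b)(\xi,0,0)$ does not belong to $\cR$.
\end{proposition}
\begin{proof}
In the variable $v=1-\xi$ this germ is $\int_v^1 dY/((vY-2)\cos Y)$. As $v$ increases from $1$ to $\sqrt2<\pi/2$, the pole $Y=2/v$ reaches the endpoint $Y=v$. One turn around $\sqrt2$ therefore adds $\pm2\pi i/(v\cos(2/v))$. For a germ in $\cR$, this difference of two branches would continue along all paths of length at most $3$ avoiding some finite set. But its poles accumulate at $v=0$.
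\end{proof}

An algebra containing such simple functions must therefore admit singular sets that are not locally finite.

\section{Integral formula for the $*$-product}

We shall use the formula of~\cite[Section 2]{LSS}, rewritten as a succession of integrals over fixed circles. For a germ $F(x,y,z)$ at the origin, with $x,y\in\C$ and further variables $z$, we set
\begin{align*}
\mathsf{D}F(\eta,z)&:=\frac1{2\pi i}\oint_{|x|=r}F\Big(x,\frac{\eta}{x},z\Big)\frac{dx}{x},\\
\mathsf{M}F(\eta,z)&:=\partial_\eta\,\frac1{2\pi i}\oint_{|x|=r}F(x,\eta-x,z)\log\frac{x}{x-\eta}\,dx .
\end{align*}
For small $r$, both are holomorphic germs at the origin.

\begin{proposition}\label{P::formula}
Let $f,g\in\cQ^B$. Starting from
\[ f(\xi',q,p+y)\,g(\xi'',q+x,p),\]
apply $\mathsf{D}$ to each pair $(x_j,y_j)$ and call the new variable $\eta_j$. Then apply $\mathsf{M}$ $n+1$ times to merge $\xi',\xi'',\eta_1,\dots,\eta_n$ into one variable $\xi$. The result is $f*g$.
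\end{proposition}
\begin{proof}
Since $\log\frac{x}{x-\eta}=\int_0^\eta\frac{ds}{x-s}$, Cauchy's formula gives $\mathsf{M}F=\partial_\eta\int_0^\eta F(s,\eta-s,z)\,ds$. Hence
\[ \mathsf{D}(x^ky^l)=\delta_{kl}\,\eta^k,\qquad \mathsf{M}\Big(\frac{x^k}{k!}\frac{y^l}{l!}\Big)=\frac{\eta^{k+l}}{(k+l)!}.\]
The operators $\mathsf{D}$ thus produce $\sum_k\frac1{k!}\,\partial_p^kf(\xi',q,p)\,\partial_q^kg(\xi'',q,p)\,\frac{\eta^k}{k!}$, and the operators $\mathsf{M}$ turn this into $\beta(\beta^{-1}f\star\beta^{-1}g)$.
\end{proof}

The Borel transform of the Moyal product is obtained in the same way from $f(\xi',q+x',p+y)\,g(\xi'',q+x/2,p-y'/2)$, using the pairs $(x_j,y_j)$ and $(x'_j,y'_j)$.

\section{Analytic continuation}

\subsection*{Thin singular sets.}
We now consider germs at arbitrary points of $\C^N$. Paths are only assumed to be continuous. The continuation of $f$ along $\gamma$ is written $\gamma f$ and called a \emph{branch} of $f$. As in~\cite{GGS}, a path is \emph{blocked} if $f$ continues along its restriction to $[0,1)$ but not to its endpoint, and $\Sigma_f$ is the set of endpoints of blocked paths.

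We call a countable union of algebraic hypersurfaces a \emph{thin set}; the empty hypersurface is allowed. Singular sets of this size also appear in {\sc Khovanskii}'s topological Galois theory~\cite{KhBook}.

\begin{lemma}\label{L::thin}
Let $\Sigma$ be thin.

{\rm (a)} The complement of $\Sigma$ in any ball is dense and path-connected. Every path with both ends outside $\Sigma$ is a uniform limit of paths with the same ends that avoid $\Sigma$.

{\rm (b)} We have $\Sigma_f\subset\Sigma$ if and only if some branch of $f$ at a point outside $\Sigma$ continues along all paths avoiding $\Sigma$.
\end{lemma}
\begin{proof}
A thin set has measure zero, and the complex line through two points outside $\Sigma$ meets $\Sigma$ in a countable set. This gives the first statement of (a). The second follows by covering the path with a chain of small balls.

In (b), necessity is clear. If one branch has the stated property, then by (a) all branches at points outside $\Sigma$ have it. Let $f$ continue along $\gamma|_{[0,1)}$, with $\gamma(1)\notin\Sigma$. Realise the continuation by an infinite chain of balls with radii tending to $0$, and choose a path through this chain which avoids $\Sigma$ and ends at $\gamma(1)$. Along it we reach a function holomorphic on a ball around $\gamma(1)$. This ball contains the tail of the chain, so $\gamma$ is not blocked.
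\end{proof}

\subsection*{Well-branched germs.}
Let $A$ be an algebraic hypersurface. An \emph{$A$-variation} of $f$ is a difference $\gamma f'-f'$, where $f'$ is a branch of $f$ and $\gamma$ is a loop, contractible in $\C^N\setminus A$, along which $f'$ continues. These differences measure the branching of $f$ away from $A$.

\begin{definition}\label{D::wb}
Let $\cW_0$ consist of the zero germs. For an ordinal $\alpha>0$, a germ $f$ belongs to $\cW_\alpha$ if $\Sigma_f$ lies in a thin set and there is an algebraic hypersurface $A$ such that all $A$-variations of $f$ belong to $\bigcup_{\alpha'<\alpha}\cW_{\alpha'}$. We say that $f$ is \emph{well-branched} if it belongs to some $\cW_\alpha$. The least such $\alpha$ is its \emph{rank}.
\end{definition}

Thus a germ whose singular set lies in a thin set is well-branched as soon as, for some $A$, all its $A$-variations are. All branches of a germ have the same rank. To check the definition, it suffices to fix a thin set containing $\Sigma_f\cup A$ and one branch at a point outside it, and to use loops avoiding this set. Indeed, by Lemma~\ref{L::thin}(a) and conjugation of loops, every $A$-variation is a branch of one obtained in this way.

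An algebro-resurgent germ has rank at most $1$: take $A\supset\Sigma_f$. So has every single-valued function with thin singular set, for instance
\[ \Gamma(1+qp-\xi),\qquad \tan(\xi+q^2+p^3),\qquad \tan\frac1{1-q},\]
and every product of such a function with an algebro-resurgent germ. The germ $\log\Gamma(1+qp-\xi)$ is branched along infinitely many hypersurfaces. Its variations are constants, so it has rank $2$.

We denote by $\cQ^W$ the set of well-branched germs in $\cQ^B$. Here is the main result.

\begin{theorem}\label{T::main}
For every number $n$ of degrees of freedom, $\cQ^W$ is a subalgebra of $\cQ^B$. Moreover, there is an explicit rule assigning to algebraic hypersurfaces $Z,Z'\subset\C^{2n+1}$ an algebraic hypersurface $Z\diamond Z'$, with the following property. If $f,g\in\cQ^W$ have their singular sets in the increasing unions $\bigcup_jZ_j$ and $\bigcup_jZ'_j$ respectively, then
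\[ \Sigma_{f*g}\subset\bigcup_j Z_j\diamond Z'_j .\]
The same statements hold for the Moyal product.
\end{theorem}

For constant sequences $Z_j$, $Z_j'$ we recover the theorem of~\cite{GGS,LSS}, which is not used in the proof.

\begin{lemma}\label{L::elementary}
Each $\cW_\alpha$ is stable under linear combinations. Well-branched germs are stable under differentiation, under ordinary products and under pull-back by a dominant rational map regular at the point considered.
\end{lemma}
\begin{proof}
By Lemma~\ref{L::thin}(b), singular sets stay inside thin sets. For sums and products we take the union of the thin sets, and the union of the hypersurfaces $A$. For a pull-back we take their preimages together with the polar locus of the map. Linear combinations, derivatives and pull-backs commute with continuation, so induction on the rank applies. For products we use
\[ \gamma(fg)-fg=(\gamma f-f)\,\gamma g+f\,(\gamma g-g)\]
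and induction on the pair of ranks in lexicographic order.
\end{proof}

\subsection*{Stability under integration.}
Let $\pi:\C\times\C^N\to\C^N$ be the projection $(y,z)\mapsto z$. For an algebraic hypersurface $Z\subset\C^{1+N}$, regard a reduced equation as a polynomial in $y$. Let $\Delta(Z)\subset\C^N$ be the hypersurface on which its leading coefficient or its discriminant vanishes. Over the complement of $\Delta(Z)$, the set $Z$ is smooth and is a finite unramified covering, possibly empty. If $Z\subset Z'$, then $\Delta(Z)\subset\Delta(Z')$.

\begin{proposition}\label{P::integration}
Let $F(y,z)$ be holomorphic on the product of an annulus and a ball, with well-branched germs. Suppose that $\Sigma_F$ lies in an increasing union $\Sigma=\bigcup_jZ_j$ of algebraic hypersurfaces. Then
\[ h(z)=\oint F(y,z)\,dy\]
is well-branched, and $\Sigma_h\subset\Delta:=\bigcup_j\Delta(Z_j)$.
\end{proposition}

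This implies Theorem~\ref{T::main}. Indeed, by Lemma~\ref{L::elementary}, the initial germ in Proposition~\ref{P::formula} is well-branched. If $F$ is well-branched, so are the integrands of $\mathsf{D}F$ and $\mathsf{M}F$, and hence so are $\mathsf{D}F$ and $\mathsf{M}F$. To compute $Z\diamond Z'$, start with the union of the preimages of $Z$ and $Z'$. At each step, pull back to the variables of the integrand, add the hyperplanes $x=0$ and $x=\eta$, and apply $\Delta(\cdot)$ with respect to $x$.

For a single hypersurface one proves such a proposition by deforming the contour~\cite{Pham}. With infinitely many, the contour may be dragged to infinity in finite time, and Section~\ref{S::counter} shows that this happens. We shall move a cohomology class instead. We use the standard properties of cohomology with compact supports on locally compact spaces~\cite[Chapters II, III]{KS}: the long exact sequence for an open set and its complement, commutation with filtered unions of sheaves, and the fact that the stalks of $R^k\pi_!$ are the groups $H^k_c$ of the fibres. Sheaves are sheaves of complex vector spaces, with no finiteness assumption.

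\subsection*{The sheaf of branches.}
The chain condition enters only through the next lemma.

\begin{lemma}\label{L::filtration}
There is an increasing transfinite sequence of subsheaves $\cF_\alpha\subset\cO_{\C^{1+N}}$, each stable under analytic continuation, with the following properties. It starts at $0$, is given by unions at limit ordinals, and ends with a sheaf $\cF$ containing the germs of $F$. At each step there is an exact sequence
\begin{equation}\label{eq::step}
0\longrightarrow\cF_{\alpha+1}/\cF_\alpha\longrightarrow\cK_\alpha\longrightarrow\cG_\alpha\longrightarrow0,
\end{equation}
where $\cK_\alpha$ is the direct image of a local system on the complement of some $Z_j$, and the stalks of $\cG_\alpha$ vanish outside $\Sigma$.
\end{lemma}
\begin{proof}
Fix $x_0\notin\Sigma$. The group $G=\pi_1(\C^{1+N}\setminus\Sigma,x_0)$ acts on the vector space $V$ spanned by the branches of $F$ at $x_0$. Every $w\in V$ is well-branched and satisfies $\Sigma_w\subset\Sigma$.

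We first show that for $w\ne0$ of rank $\nu$, the hypersurface $A$ of Definition~\ref{D::wb} can be chosen among the $Z_j$. Take $x_1\notin\Sigma\cup A$. The group $\pi_1(\C^{1+N}\setminus A,x_1)$ acts on the branches of $w$ at $x_1$, taken modulo germs of rank less than $\nu$. Consider a component of $A$ lying in no $Z_j$. By Baire's theorem, it contains a smooth point $x$ of $A$ with $x\notin\Sigma$. Join $x_1$ to $x$, inside their complex line, by a path avoiding $\Sigma$ and meeting $A$ only at $x$. Every branch continues along this path up to $x$, so the corresponding meridian acts trivially. Removing such components from $A$ amounts to dividing the fundamental group by the normal subgroup generated by these meridians. We may therefore remove them, and then enlarge $A$ to some $Z_j$.

We define $G$-stable subspaces $V_\alpha\subset V$, with $V_0=0$ and unions at limit ordinals. If $V_\alpha\ne V$, choose $w\in V\setminus V_\alpha$ of least rank, and let $V_{\alpha+1}$ be spanned by $V_\alpha$ and $Gw$. The process ends with $V$. Choose $Z_j$ for $w$ as above and put $U=\C^{1+N}\setminus Z_j$. The map $G\to\pi_1(U,x_0)$ is onto by Lemma~\ref{L::thin}(a). For $\gamma$ in its kernel, $\gamma w-w$ has smaller rank than $w$ and so lies in $V_\alpha$. The kernel is normal, so it acts trivially on $V_{\alpha+1}/V_\alpha$. This quotient thus defines a local system $\cL$ on $U$, and we let $\cK_\alpha$ be its direct image.

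Let $\cF_\alpha$ consist of all branches of elements of $V_\alpha$. For $x\notin\Sigma$, continuation along any path from $x_0$ to $x$ avoiding $\Sigma$ identifies $V_\alpha$ with $\cF_{\alpha,x}$. Such points are dense, so $\cF_\alpha$ is a sheaf of vector spaces. The resulting identification of $(\cF_{\alpha+1}/\cF_\alpha)_x$ with $\cL_x$ does not depend on the path. A section of $\cF_{\alpha+1}$ on a ball $B$ thus gives elements of $\cL_x$, for $x\in B\setminus\Sigma$, which are parallel along paths in $B\setminus\Sigma$. By Lemma~\ref{L::thin}(a) they extend uniquely to a section of $\cL$ on $B\cap U$. We obtain a morphism $\cF_{\alpha+1}\to\cK_\alpha$ with kernel $\cF_\alpha$, which is onto at all points outside $\Sigma$.
\end{proof}

Note that $\cK_\alpha$ is locally constant on $U$, and that its restriction to the smooth part of $Z_j$ is locally constant too.

\subsection*{Moving the cycle.}
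Let $I=[0,1]$. Fix a path $\gamma:I\to\C^N\setminus\Delta$ and pull all sheaves back to $\C\times I$. The preimage of $\Sigma$ is a countable union of pairwise disjoint graphs of continuous functions $I\to\C$. We call these graphs \emph{strands}.

We need two facts from general topology. By {\sc Sierpi\'nski}'s theorem, a compact connected Hausdorff space has no countable partition into two or more non-empty closed sets. Also, a component of a compact Hausdorff space has a basis of open and closed neighbourhoods~\cite[Section 6.1]{Engelking}. Together these give the first fact:
\begin{itemize}
\item[(S)] \emph{if a compact set $K$ is covered by the strands and contains a strand $S$, then $S$ has a basis of open and closed neighbourhoods in $K$.}
\end{itemize}
The second is that a non-empty countable compact subset of $\C$ has a last non-empty Cantor--Bendixson derived set, which is finite. We call the ordinal index of this derived set the \emph{height}, and its points the \emph{summits}. We apply the same words to a section with such a support.

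For a sheaf $\cS$ on $\C\times I$ put $H^k_\circ(\cS):=H^k_c(\C\times(0,1],\cS)$. These groups control the extension of classes along the path, through the exact sequence
\begin{equation}\label{eq::extend}
H^k_\circ(\cS)\to H^k_c(\C\times I,\cS)\to H^k_c(\C\times\{0\},\cS)\to H^{k+1}_\circ(\cS).
\end{equation}

\begin{lemma}\label{L::vanishing}
Let $0\to\cS\to\cK\to\cG\to0$ be exact on $\C\times I$. Suppose that $\cK$ is locally constant outside finitely many strands and constant on each of these, and that the stalks of $\cG$ vanish outside the union of all strands. Then
\[ H^k_\circ(\cK)=0\ \text{ for all }k,\qquad H^2_\circ(\cS)=H^1_\circ(\cG)=0 .\]
If moreover $\cG$ is constant on every strand, then $H^1_\circ(\cS)=H^0_\circ(\cG)=0$.
\end{lemma}
\begin{proof}
There is a homeomorphism of $\C\times I$ over $I$ which turns the finitely many exceptional strands into graphs of constants. Then $\cK$ is constant on each fibre of $\C\times(0,1]\to\C$. A constant sheaf on $(0,1]$ has no cohomology with compact supports. Hence $H^k_\circ(\cK)=0$ and $H^{k+1}_\circ(\cS)\cong H^k_\circ(\cG)$. The last assertion follows at once, and it remains to prove that $H^1_\circ(\cG)=0$.

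On a slice $\C\times\{s\}$, only countably many stalks of $\cG$ are non-zero. A section over a compact set extends to a finite union of closed discs whose boundary circles avoid these stalks, and from there by zero. So $\cG$ is c-soft on each slice, and
\[ H^1_\circ(\cG)=H^1_c((0,1],\cM),\]
where $\cM$ is the direct image of $\cG$ on $I$ with proper supports. The functor $H^1_c((0,1],\cdot)$ is right exact and vanishes on constant sheaves. It is therefore enough to show that $\cM$ is generated by its global sections. This means that every $\sigma\in H^0_c(\C\times\{s\},\cG)$ extends to an element of $H^0_c(\C\times I,\cG)$.

We argue by lexicographic induction on the height and the number of summits of $\sigma\neq0$. Let $x$ be a summit and $S$ the strand through $x$. Lift $\sigma_x$ to $\cK_x$. As $\cK$ is constant on $S$, the lift extends to $S$, and hence to an open neighbourhood $W$ of $S$. Let $\tau$ be its image in $\cG$. After shrinking $W$, we have $\tau=\sigma$ on $W\cap(\C\times\{s\})$.

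Choose a compact neighbourhood $W'\subset W$ of $S$ and apply (S) to $K=S\cup(W'\cap\supp\tau)$. We get an open and closed subset $O$ of $K$ which contains $S$ and lies in the interior of $W'$. Then $O\cap\supp\tau$ is compact and open in $\supp\tau$. So there is a section $\tau'\in H^0_c(\C\times I,\cG)$ equal to $\tau$ on $O$ and to zero elsewhere. On the slice, the support of $\sigma-\tau'$ is a compact subset of $\supp\sigma\setminus\{x\}$. By induction $\sigma-\tau'$ extends, and therefore so does $\sigma$.
\end{proof}

Applying the lemma to \eqref{eq::step}, we get $H^2_\circ(\cF_\alpha)=0$ for all $\alpha$, by transfinite induction.

To return from classes to functions, let $\cE$ be the sheaf of smooth functions of $(y,z)$ that are holomorphic in $z$. It is a module over the smooth functions of $y$, hence $\pi_!$-acyclic, and $\partial_{\bar y}:\cE\to\cE$ is onto with kernel $\cO$. Thus $R^1\pi_!\cO=\pi_!\cE/\partial_{\bar y}\pi_!\cE$, and we have the morphism of sheaves
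\[ \Tr:R^1\pi_!\cO\longrightarrow\cO_{\C^N},\qquad \varphi\mapsto\int_\C\varphi\,dy\wedge d\bar y .\]
Let $w$ be a section of a subsheaf $\cS\subset\cO$ over an annulus in the fibre $\pi^{-1}(z)$. It maps the constant sheaf on the annulus to $\cS$, so the generator of $H^1_c$ of the annulus gives a class $[w]\in H^1_c(\pi^{-1}(z),\cS)$. In $R^1\pi_!\cO$ this class is represented by $w\,\partial_{\bar y}\chi$, where the smooth function $\chi(y)$ passes, within the annulus, from the value $1$ on the inside to $0$ on the outside. Stokes' formula gives $\Tr[w]=\oint w\,dy$.

By \eqref{eq::extend}, every class $c\in H^1_c(\pi^{-1}(\gamma(0)),\cF_\alpha)$ extends to $\C\times I$. The trace of the extension is a section of $\gamma^{-1}\cO_{\C^N}$, that is, an analytic continuation of $\Tr c$ along $\gamma$. By Lemma~\ref{L::thin}(b),
\begin{equation}\label{eq::sing}
\Sigma_{\Tr c}\subset\Delta .
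\end{equation}
For $c=[F]$ this proves $\Sigma_h\subset\Delta$.

\subsection*{The monodromy of the integral.}
We still have to show that $h$ is well-branched. We first check that no singularity can appear in the middle of a strand. For closed analytic singular sets, a result of this kind is due to {\sc Khovanskii}~\cite{Kh}.

\begin{lemma}\label{L::constant}
The sheaves $\cF_\alpha$ and $\cG_\alpha$ are constant on every strand.
\end{lemma}
\begin{proof}
Let the strand $S$ lie in $Z=Z_k$. For a sheaf $\cS$, let $\cS'$ be its restriction to the complement of $Z$, extended by zero. This operation is exact and preserves the hypotheses of Lemma~\ref{L::vanishing}, so $H^2_\circ(\cF'_\alpha)=0$.

As before, $R^1\pi_!\cO'=\pi_!\cE'/\partial_{\bar y}\pi_!\cE'$. A local section $\varphi$ of $\pi_!\cE'$ vanishes near $Z$, so its Cauchy transform
\[ \mathsf{C}\varphi(y,z)=\frac1{2\pi i}\int_\C\frac{\varphi(u,z)}{u-y}\,du\wedge d\bar u\]
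is holomorphic near $Z$. We have $\mathsf{C}\partial_{\bar y}\psi=\psi$ for $\psi$ in $\pi_!\cE$. Hence the germs of $\mathsf{C}\varphi$ at points of $Z$ depend only on the class of $\varphi$ in $R^1\pi_!\cO'$.

Let $w$ be a germ of $\cF_\alpha$ at the initial point $x$ of $S$. On a small annulus around $x$ it is a section of $\cF'_\alpha$. The Cauchy transform of $[w]$ is $\mathsf{C}\partial_{\bar y}(\chi w)=\chi w$, which equals $w$ near $x$. By \eqref{eq::extend}, the class $[w]$ extends to $\C\times I$, and the Cauchy transform of the extension continues $w$ analytically along $S$.

The same argument applies to subpaths of $\gamma$ and to their reverses. So each germ of $\cF_\alpha|_S$ extends to all of $S$, uniquely by the identity principle, and $\cF_\alpha|_S$ is constant. By \eqref{eq::step}, so is $\cG_\alpha|_S$.
\end{proof}

Now all the conclusions of Lemma~\ref{L::vanishing} apply to \eqref{eq::step}, and by induction $H^1_\circ(\cF_\alpha)=0$. Fix $z_0\notin\Delta$ in the ball where $h$ is defined, and write $H^k(\cS)$ for $H^k_c(\pi^{-1}(z_0),\cS)$. Consider the exact sequences
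\begin{gather*}
H^1(\cF_\alpha)\longrightarrow H^1(\cF_{\alpha+1})\longrightarrow H^1(\cF_{\alpha+1}/\cF_\alpha),\\
H^0(\cG_\alpha)\stackrel{\partial}{\longrightarrow}H^1(\cF_{\alpha+1}/\cF_\alpha)\longrightarrow H^1(\cK_\alpha).
\end{gather*}
By \eqref{eq::extend}, an element of any of these groups extends uniquely along a loop $\gamma$ at $z_0$ avoiding $\Delta$. So $\gamma$ acts on the groups, compatibly with the arrows and with $\Tr$. Let $Z_j$ be the hypersurface attached to $\cK_\alpha$. The action has two properties.

\smallskip
(i) \emph{If $\gamma$ is contractible outside $\Delta(Z_j)$, it acts trivially on $H^1(\cK_\alpha)$.}

Indeed, over the complement of $\Delta(Z_j)$ the pair $(\C^{1+N},Z_j)$ is locally topologically trivial, so $R^1\pi_!\cK_\alpha$ is locally constant there.

\smallskip
(ii) \emph{Let $0\ne\sigma\in H^0(\cG_\alpha)$, and let $Z_k\supset Z_j$ contain its summits. If $\gamma$ is contractible outside $\Delta(Z_k)$, then $\gamma\sigma-\sigma$ is zero or has smaller height than $\sigma$.}

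To see this, let $\tau$ be the extension of $\sigma$ to $\C\times I$. By Lemma~\ref{L::constant}, its support is a compact union of strands. An open and closed subset of this support is again a union of strands. So by (S), following the strands is a homeomorphism from $\supp\sigma$ onto $\supp\gamma\sigma$. The strand through a summit is a lift of $\gamma$ to the covering $Z_k\setminus\pi^{-1}\Delta(Z_k)$, and is therefore a contractible loop there. On this strand $\tau$ is the image of a section of $\cK_\alpha$. That section returns to its initial value, because $\cK_\alpha$ is locally constant on the covering. Thus $\sigma$ and $\gamma\sigma$ have the same height, the same summits and the same germs at the summits. The union of their supports also has this height and these summits. The support of $\gamma\sigma-\sigma$ is a closed subset of the union containing no summit, which proves (ii).

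\smallskip
We now prove by induction on $\alpha$ that $\Tr c$ is well-branched for every $c\in H^1(\cF_\alpha)$. In view of \eqref{eq::sing}, only the variations need attention. The case $\alpha=0$ is trivial, and at a limit ordinal every class comes from an earlier sheaf. Let $c\in H^1(\cF_{\alpha+1})$, with image $\bar c$ in $H^1(\cF_{\alpha+1}/\cF_\alpha)$.

Suppose first that $\bar c=\partial\sigma$. If $\sigma=0$, then $c$ comes from $H^1(\cF_\alpha)$. Otherwise we use a second induction, on the height of $\sigma$. For $\gamma$ as in (ii), the class $\gamma c-c$ has image $\partial(\gamma\sigma-\sigma)$, so its trace is well-branched. Thus all $\Delta(Z_k)$-variations of $\Tr c$ are well-branched, and so is $\Tr c$.

For general $c$ and $\gamma$ as in (i), the class $\gamma c-c$ is of the kind just treated. Hence all $\Delta(Z_j)$-variations of $\Tr c$ are well-branched, which completes the induction. Taking $c=[F]$, we obtain Proposition~\ref{P::integration}, and with it Theorem~\ref{T::main}.\qed

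\subsection*{Convolution with resurgent germs.}
An element of $\cR$ need not be well-branched: for every $A$, the germ $\phi=\sqrt{\cos\xi}$ has $-2\phi$ among its $A$-variations. Such germs can nevertheless be adjoined.

\begin{theorem}\label{T::R}
The linear span $\cQ^R$ of the products $\phi*f$, with $\phi\in\cR$ and $f\in\cQ^W$, is a subalgebra of $\cQ^B$ containing $\cR$ and $\cQ^W$. For each element of $\cQ^R$ there is a thin set $\Delta$ such that the element continues along every piecewise $C^1$ path which starts near the origin and avoids $\Delta$.
\end{theorem}
\begin{proof}
Series in $\xi$ alone are central, and on them $*$ is the derivative of additive convolution. The space $\cR$ is stable under additive convolution~\cite{DO,KamS}. Together with Theorem~\ref{T::main}, this gives the first statement.

For the second, write $z=(\xi,q,p)$ and
\[ \phi*f=\partial_\xi\oint\phi(y)F(y,z)\,dy,\qquad F=\frac1{2\pi i}f(\xi-y,q,p)\log\frac{y}{y-\xi}.\]
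The germs of $F$ are well-branched. Let $\rho:R\to\C$ be the Riemann surface of $\phi$, and put $\Omega=\bigcup_L\Omega_L$. Consider a path $[0,1)\to R$ whose projection has finite length and converges to a point outside $\Omega$. Such a path converges in $R$. Indeed, join it to the origin, take $L$ larger than the total length, and move a compact initial part slightly so as to avoid $\Omega_L$.

Choose a thin set $\Sigma$ containing $\Sigma_F$ and the hyperplanes $y=\omega$, $\omega\in\Omega$, and define $\Delta$ as before. Over a piecewise $C^1$ path avoiding $\Delta$, each strand is piecewise $C^1$, and it is constant or avoids $\Omega$. It therefore lifts to $R\times I$ through every point above it. So the preimage of $\Sigma$ in $R\times I$ is again a countable disjoint union of graphs.

We pull the sheaves of Lemma~\ref{L::filtration} back to $R\times\C^{2n+1}$ and repeat the proof of \eqref{eq::sing}, with $R$ as fibre and with the trace $\int_R\varphi\,\phi\,dy\wedge d\bar y$. The only step that used the plane was the homeomorphism at the start of Lemma~\ref{L::vanishing}. It must now straighten all lifts of finitely many strands $y_1(s),\dots,y_m(s)$. As in~\cite{Sauzin}, we obtain it from a vector field.

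Choose $\e>0$ with $|y_i(s)-y_{i'}(s)|>2\e$ for $i\neq i'$. For $r\in R$, let $d(r)$ be the minimum of $\e$ and the radius of convergence of $\phi$ at $r$. In the coordinate $\rho$, put
\[ X(r,s)=\sum_{i}\dot y_i(s)\,\max\Big\{0,\;1-\frac{|\rho(r)-y_i(s)|}{d(r)}\Big\}.\]
This field is bounded and locally Lipschitz in $r$, and the lifts of the $y_i$ are trajectories. Suppose that a trajectory leaves every compact subset of $R$ as $s\to s_0$. Then $d(r)\to0$, and $\rho(r)$ tends to a point $\omega\in\Omega$. The non-constant $y_i$ stay away from $\omega$, so $X$ vanishes on the trajectory for $s$ near $s_0$. This is a contradiction. Hence the flow exists on all of $I$, in both directions, and gives the required homeomorphism.
\end{proof}

\section{Two counterexamples}\label{S::counter}

\subsection*{The chain condition cannot be dropped.}
In the first example, a cycle is passed from one pair of branch points to the next infinitely often along a single path.

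\begin{theorem}\label{T::sqrt}
There is an entire function $E$ on $\C^3$, non-zero at the origin, whose zero set is a locally finite union of algebraic surfaces and for which the singular set of $\sqrt E*b$ contains the real hypersurface $|v|=2$.
\end{theorem}

In particular, this singular set lies in no countable union of complex analytic hypersurfaces, and its complement cannot be both dense and connected.

\begin{proof}
Let $\D=\{|v|<2\}$. Choose disjoint closed discs $D_j\subset\D\setminus\{1\}$, $j\ge0$, whose centres $c_j$ satisfy $|c_j|\to2$ and accumulate at every point of $\partial\D$. Put $\ell_j(v)=\e_j(v-c_j)$, where $\e_0=1/10$ and $0<\e_k\le2^{-k}\e_{k-1}$. For $j<k$, the equation $\ell_j=\ell_k$ has the single solution
\[ v_{jk}=c_j+\frac{\e_k}{\e_j-\e_k}(c_j-c_k).\]
We choose the $\e_k$ successively so small that $v_{jk}\in D_j$ and that all these points are distinct. The set $C$ of all $c_j$ and $v_{jk}$ is then countable and closed in $\D$, and each $v_{jk}$ is isolated in it. The product
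\[ E(v,P)=\prod_{j\ge0}\big(1-\ell_j(v)P\big)\]
is entire, non-zero at the origin, and has a zero set of the required kind. By Proposition~\ref{P::ab},
\[ h:=\sqrt E*b=\int_{v/Q}^P\sqrt{E(v,Y)}\,dY .\]

For $v\in\D\setminus C$, the curve $w^2=E(v,Y)$ has simple branch points $Y_j=1/\ell_j(v)$. On a compact subset of $\D$ at distance $d>0$ from the $c_j$, we have $1/(4\e_j)\le|Y_j|\le1/(d\e_j)$. Over such a set there are therefore arbitrarily large circles met by no branch point, and each contains only finitely many of them. Consequently, compact cycles on the curve can be transported along every path in $\D\setminus C$, and the periods of $w\,dY$ continue with them. For the same reason, $h$ continues along every path on which
\begin{equation}\label{eq::allowed}
v\in\D\setminus C,\qquad Q\ne0,\qquad E(v,P)\,E(v,v/Q)\ne0 .
\end{equation}

Call the preimage of an arc from $Y_j$ to $Y_k$, avoiding the other branch points, a cycle of \emph{type} $jk$. Transport preserves the type. For distinct $i,j,k$, cycles of types $ij$ and $jk$ have odd intersection number: in general position, they cross once over $Y_j$ and twice over each other common point of the arcs.

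At $v_{jk}$ only $Y_j$ and $Y_k$ collide, and their difference has a simple zero. By the Picard--Lefschetz formula, one turn around $v_{jk}$ acts on cycles by
\[ \delta\mapsto\delta\pm2\langle\delta,\delta'\rangle\,\delta',\]
where the vanishing cycle $\delta'$ has type $jk$. The period over $\delta'$ is $(Y_j-Y_k)^2$ times a unit, so it is not identically zero.

Let $\delta$ be a cycle of type $01$ at $v=1$, with period $\Pi(v)$, and let $|\zeta|=2$. We construct a path to $\zeta$ which is blocked for $\Pi$. Choose $1=j_1<j_2<\cdots$ with $c_{j_m}\to\zeta$. The points $u_m=v_{j_mj_{m+1}}$ tend to $\zeta$. Choose small circles around them, with radii tending to $0$. Join $1$ to a base point on the first circle, and each base point to one on the next circle, by smooth paths in $\D\setminus C$ that shrink to $\zeta$. Let $\delta_m$ be the vanishing cycle at the $m$-th base point.

On arrival at the first circle, $\langle\delta,\delta_1\rangle$ is odd. Suppose that we arrive at the $m$-th circle with $\langle\delta,\delta_m\rangle\ne0$, make $l$ turns, and go on to the next. The new value of $\langle\delta,\delta_{m+1}\rangle$ is an affine function of $l$ with slope $\pm2\langle\delta,\delta_m\rangle\langle\delta_m,\delta_{m+1}\rangle\ne0$. We can thus choose $l\in\{1,2\}$ so that it is non-zero. Continuing in this way, we get a path $v(s)$ from $1$ to $\zeta$, piecewise smooth on $[0,1)$. The branch of $\Pi$ changes on every circle. As the circles shrink to $\zeta$, the path is blocked.

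Finally, let $(\zeta,Q_1,P_1)$ be any point with $|\zeta|=2$. Keeping $v=Q=1$ and moving $P$ around the arc that defines $\delta$, we obtain a branch $h\pm\Pi$ at the origin. Put
\[ Q(s)=1+s(Q_1-1)+\theta s(1-s),\qquad P(s)=1+s(P_1-1)+\theta s(1-s).\]
The path $(v(s),Q(s),P(s))$ satisfies \eqref{eq::allowed} for all $s<1$, provided $\theta\in\C$ is chosen outside a countable union of smooth curves. Both $h$ and $h\pm\Pi$ then continue along it for $s<1$. Their difference is blocked at the endpoint, so one of them is. Hence $(\zeta,Q_1,P_1)\in\Sigma_h$.
\end{proof}

\subsection*{A natural boundary.}
A germ has the \emph{Iversen property} if every path from the origin is a uniform limit of paths along which the germ continues. This holds whenever the singular set lies in a countable union of analytic hypersurfaces, by general position. In the second example all factors are single-valued, but one polar set is transcendental.

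\begin{theorem}\label{T::boundary}
There is a meromorphic function $f$ on $\C^3$, holomorphic at the origin, such that $a*f*b$ does not have the Iversen property.
\end{theorem}
\begin{proof}
We use a {\sc Fatou--Bieberbach} domain. The automorphism
\[ (z_1,z_2)\mapsto(z_1^2+z_2/2,\;z_1/2)\]
of $\C^2$ has an attracting fixed point at $0$. The basin $U$ of such a point is biholomorphic to $\C^2$~\cite[Appendix]{RR}. The region $|z_1|\ge\max(2,|z_2|)$ is mapped into itself, so $|z_1|<2$ on $U\cap\{z_2=0\}$. Choose a biholomorphism $\Phi:\C^2\to U$ with $\Phi(0)=0$ and $d\Phi(0)=\mathrm{id}$, and put
\[ \Psi=(\Psi_1,\Psi_2)=\e^{-1}\Phi\big(\e(X-2),\e(Y-2)\big),\qquad J=\det d\Psi .\]
As $\e\to0$, the map $\Psi$ tends to $(X-2,Y-2)$ locally uniformly. We fix $\e>0$ small enough for the finitely many uses of this fact below.

Let $C$ be the component through $(2,2)$ of the closed smooth curve $\Psi_2=0$. The function $1+\e^2\Psi_1$ maps $C$ biholomorphically onto a domain $D$ with
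\[ 1\in D\subset\{|v-1|<2\e\}.\]
As every plane domain is a domain of holomorphy, there is a holomorphic function $r$ on $D$ which continues along no path leaving $D$. By Cartan's extension theorem for closed submanifolds of $\C^2$, there is an entire function $B$ equal to $J\cdot r(1+\e^2\Psi_1)$ on $C$. We define $f=F(v,Q,P)$ by
\[ F(v,X,Y)=\frac{B}{\Psi_2\,\big(\Psi_1+\Psi_2-\e^{-2}(v-1)\big)} .\]
For $v=1$, the denominator is close to $(Y-2)(X+Y-4)$. In particular, $f$ is holomorphic at the origin.

By Proposition~\ref{P::ab}, the product $h=a*f*b$ equals $\int_{v/P}^Q\int_{v/X}^PF\,dY\,dX$. Differentiating in $Q$ and $P$, we find
\begin{multline}\label{eq::four}
h=h(v,1,1)+\int_1^Q\!\!\int_{v/X}^1F\,dY\,dX\\
+\int_1^P\!\!\int_{v/Y}^1F\,dX\,dY+\int_1^Q\!\!\int_1^PF\,dY\,dX .
\end{multline}
Let $\lambda$ be the loop which runs along $[1,3/2]$, once around the circle $|z-2|=1/2$, and back to $1$. It lies in the disc $\Lambda=\{|z-7/4|\le3/4\}$, on which $1\le|z|\le5/2$. For $v$ near $1$, the function $F$ is holomorphic near the two compact sets
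\[ \{|X|\le1\}\times\lambda\qquad\text{and}\qquad\Lambda\times\{|Y|\le1\}.\]

First move $P$ along $\lambda$, keeping $v$ and $Q$ near $1$. The first two terms of \eqref{eq::four} do not change, and the third becomes another function of $(v,P)$. For $X$ near $1$, the only pole inside the circle lies on $C$. By the residue theorem, the fourth term acquires the summand
\[ \pm2\pi i\int_{X=1}^{X=Q}\frac BJ\,\frac{d\Psi_1}{\Psi_1-\e^{-2}(v-1)} .\]
This integral is taken on the piece of $C$ near $\Lambda\times\{2\}$, which is a graph over $X$ and on which $\Psi_1$ is close to $X-2$.

Next move $Q$ along $\lambda$, keeping $v$ and $P$ near $1$. The new summand increases by $\pm(2\pi i)^2r(v)$. Each of the other terms is independent of $Q$ or holomorphic for $Q\in\Lambda$, so it returns to itself. Finally move $P$ along $\lambda$ backwards. This undoes the first step, and we arrive at the origin with the branch
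\[ h\pm(2\pi i)^2\,r(v).\]

From here follow the segment $Q=P=1$, $1\le v\le1+3\e$. The original germ $h$ is holomorphic near this segment. Indeed, its domain of integration lies in $[1,1+3\e]^2$, where both factors of the denominator of $F$ have negative real part. Now take any path sufficiently close to the three loops followed by the segment. After the loops it carries the branch above, and afterwards its $v$-coordinate leaves $D$. Since $r$ cannot be continued out of $D$, the germ $h$ does not continue along this path.
\end{proof}

\section{Outlook.}

The algebra $\cQ^W$ contains the algebro-resurgent germs and all meromorphic functions, regular at the origin, whose polar components are algebraic. Its extension $\cQ^R$ also contains the resurgent germs of one variable. The examples show what cannot be improved in Theorem~\ref{T::main}. By Proposition~\ref{P::accumulate}, the singularities of a product need not be locally finite, even when those of the factors are. By Theorem~\ref{T::sqrt}, some condition on the monodromy is needed. By Theorem~\ref{T::boundary}, every subalgebra of $\cQ^B$ containing all meromorphic functions regular at the origin has an element without the Iversen property.

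Two questions are left open. We do not know whether a product of germs with thin singular sets always has the Iversen property, since Theorem~\ref{T::sqrt} does not exclude this. We have also not constructed an algebra stable under the $*$-exponential, which is another problem raised in~\cite{GGS}.

\end{document}
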